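\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ba}{{\bf a}}
\newcommand{\bI}{{\bf I}}
\newcommand{\EE}{{\mathcal E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Asymptotics in Double Divergence Form]{Asymptotics for Double Divergence Equations with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of $\del_i\del_j(a_{ij}u)=0$ near an interior point, in any dimension $n\geq2$. Maz'ya and McOwen found the leading asymptotic term when the coefficients tend uniformly to $\de_{ij}$ at a square-Dini rate. For real uniformly elliptic coefficients and nonnegative solutions, we show that a square-Dini condition on the $L^2$ mean oscillation at the one point is enough: the coefficients need not be uniformly close to a constant or have a limit. More generally, a formula with $k$ terms holds when the power $k+1$ of the $L^{k+1}$ mean oscillation satisfies the Dini condition. This condition is sharp for every $k$, and a two-sided estimate holds without it. For complex coefficients near a constant elliptic matrix, we obtain the asymptotics of all solutions in $L^q$, $q>1$, with no Dini condition. Criteria for boundedness, continuity and the Harnack inequality follow.
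\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

This paper concerns the behavior as $x\to0$ of weak solutions of
\begin{equation}
\del_i\del_j(a_{ij}(x)u(x))=0
\label{pde}
\end{equation}
in a ball $B_R=\{|x|<R\}\subset\RR^n$, $n\geq2$. These are the functions $u\in L^1_{\rm loc}$ with $\int u\,a_{ij}\del_i\del_j\eta\,dx=0$ for every test function $\eta$; repeated indices are summed. Maz'ya and McOwen \cite{MM1} treated complex matrices $\ba=(a_{ij})$ with $|\ba(x)-\bI|\leq\Om(r)$ for $r<|x|<2r$, where $\int_0^1\Om^2(r)\,dr/r<\infty$ and $\Om$ obeys two monotonicity conditions. They constructed a solution
\begin{equation}
Z(x)=\exp\left[-\frac1{|\del B_1|}\int_{B_1\setminus B_{|x|}}\Big(a_{ii}(y)-na_{ij}(y)\frac{y_iy_j}{|y|^2}\Big)\frac{dy}{|y|^n}\right](1+\zeta(x)),
\label{MM}
\end{equation}
with $\zeta\to0$ in $L^p$-mean. For $n>2$ they also showed that every solution of size $O(r^{2-n+\e})$ is a multiple of $Z$ up to a remainder $O(r^\gamma)$, for any $\gamma<1$. We shall replace uniform closeness to $\bI$ by a condition on mean oscillation, go beyond the exponent $2$, and remove the restrictions on dimension and growth.

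Throughout, $\ba$ is measurable with values in the compact convex set $\EE$ of complex symmetric matrices $A$ such that
\[
{\rm Re}\,(A\xi\cdot\xi)\geq\lambda|\xi|^2\quad(\xi\in\RR^n),\qquad |A|\leq\lambda^{-1}.
\]
Here $0<\lambda\leq1$ and $|A|$ is the operator norm. We take means over balls:
\[
M_q(w,r)=\Big(\fint_{B_r}|w|^q\,dx\Big)^{1/q},\qquad A(r)=\fint_{B_r}\ba\,dx,\qquad \om_q(r)=M_q(\ba-A(r),r).
\]
Alternatively, one may take for $A(r)$ a fixed matrix in $\EE$, real if $\ba$ is real. Our proofs cover both choices. For an integer $k\geq1$, consider the condition
\begin{equation}
\int_0^1\om_{k+1}(r)^{k+1}\,\frac{dr}r<\infty.
\label{Dk}
\end{equation}
It becomes weaker as $k$ increases. When $A(r)\equiv\bI$, it says that $|\ba-\bI|^{k+1}|x|^{-n}$ is integrable on $B_1$.

To describe the leading term, let $\Gamma_A$ be the fundamental solution of $A_{ij}\del_i\del_j$, so that
\[
\nabla\Gamma_A(x)=|\del B_1|^{-1}(\det A)^{-1/2}(A^{-1}x\cdot x)^{-n/2}A^{-1}x,
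\]
with the branches continued from real $A$. For $k=1$ the leading term is
\begin{equation}
E(r)=\exp\left[-\fint_{\del B_1}\log(A(r)\xi\cdot\xi)\,ds_\xi-\int_{B_1\setminus B_r}a_{ij}(y)\,(\del_i\del_j\Gamma_{A(|y|)})(y)\,dy\right].
\label{E}
\end{equation}
For $A(r)\equiv\bI$ this is the exponential in (\ref{MM}).

For general $k$, fix a radial $\phi\in C_0^\infty(B_1)$ with $\phi\geq0$, $\phi>0$ on $\overline B_{1/2}$, and $\int\phi\,dx=1$. Put
\[
\phi_r(x)=r^{-n}\phi(x/r),\qquad\psi_r=-r\,\del_r\phi_r,\qquad\langle f\rangle_r=\int f\phi_r\,dx .
\]
For a matrix function $F$ let $T_AF=-\del_i\del_j\Gamma_A*F_{ij}$. Functions on $B_1$ are extended by zero before $T_A$ is applied. With $b_r=\ba-A(r)$, define an operator on functions on $B_1$ by
\[
S_rf=T_{A(r)}(b_rf)-\langle T_{A(r)}(b_rf)\rangle_r ,
\]
and set
\begin{equation}
Q_j(r)=\int\psi_r\,S_r^j1\,dx,\qquad E_k(r)=\exp\int_r^1\sum_{j=1}^kQ_j(\rho)\,\frac{d\rho}\rho .
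\label{Ek}
\end{equation}
Thus $Q_j$ is a $j$-fold iterated singular integral of the coefficients.

The first theorem applies to solutions $u\in L^p(B_1)$ that satisfy a reverse H\"older inequality:
\begin{equation}
\Big(\fint_B|u|^p\,dx\Big)^{1/p}\leq K\fint_{2B}|u|\,dx\quad\hbox{for all balls $B$ with $2B\subset B_1$}.
\label{RH}
\end{equation}
Theorems 2 and 3 show that (\ref{RH}) is automatic in the two principal cases.

\begin{theorem}
Let $n\geq2$, $k\geq1$, $1<p<\infty$, $0<\gamma<1$, and assume (\ref{Dk}). If $u\in L^p(B_1)$ is a weak solution of (\ref{pde}) satisfying (\ref{RH}), then there is a constant $C_u$ such that
\begin{equation}
M_p\Big(\frac u{E_k(r)}-C_u,\ r\Big)\leq c\,\|u\|_{L^p(B_1)}\,\Theta(r)\qquad(0<r\leq1),
\label{asym}
\end{equation}
where
\[
\Theta(r)=r^\gamma+r^\gamma\int_r^1\om_p(\rho)\frac{d\rho}{\rho^{1+\gamma}}+\int_0^r\om_{k+1}(\rho)^{k+1}\frac{d\rho}\rho\ \longrightarrow\ 0\quad\hbox{as }r\to0 .
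\]
If $C_u=0$, then $M_p(u,r)\leq c\,r^\gamma\|u\|_{L^p(B_1)}$. For $k=1$ the same statements hold with $E$ in place of $E_1$.
\end{theorem}

Here $c$ depends only on $n,\lambda,\phi,k,p,K,\gamma$ and on a majorant, tending to zero with $r$, for the last integral in $\Theta(r)$. The next theorem assumes nothing about real coefficients except ellipticity.

\begin{theorem}
Let $n\geq2$, let $\ba$ be real, and let $u\geq0$ be a weak solution of (\ref{pde}) in $B_2$ with $M_1(u,1)=1$. Then $u\in L^p(B_1)$ and (\ref{RH}) holds with $p=n/(n-1)$ and $K=K(n,\lambda)$. For every $k\geq1$,
\begin{equation}
\left|\log\frac{M_1(u,r)}{E_k(r)}\right|\leq c\left(1+\int_r^1\om_{k+1}(\rho)^{k+1}\frac{d\rho}\rho\right)\qquad(0<r\leq1),
\label{two}
\end{equation}
where $c=c(n,\lambda,\phi,k)$. For $k=1$ we may replace $E_1$ by $E$. In particular, if (\ref{Dk}) holds, then $u$ satisfies (\ref{asym}) with $C_u>0$.
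\end{theorem}

\begin{remark}
For real $\ba$, therefore, the single condition
\begin{equation}
\int_{B_1}|\ba(x)-\bI|^2\,\frac{dx}{|x|^n}<\infty
\label{L2}
\end{equation}
implies that every nontrivial nonnegative solution is a positive multiple of a function of the form (\ref{MM}), with $\zeta\to0$ in $L^{n/(n-1)}$-mean on annuli. The coefficients may have jumps of fixed size in every neighborhood of $0$. With the mean values $A(r)$, formula (\ref{E}) also covers coefficients whose averages have no limit, such as ${\rm diag}\,(2+\sin\log\log(9/|x|),1,\dots,1)$.
\end{remark}

The third theorem treats complex coefficients and solutions of arbitrary sign. It needs no Dini condition, and after a dilation it applies whenever $\ba$ is continuous at $0$.

\begin{theorem}
Let $n\geq2$, $1<q\leq p<\infty$ and $0<\gamma<1$. There is $\de=\de(n,\lambda,\phi,p,q,\gamma)>0$ with the following property. Suppose $|\ba-A_0|\leq\de$ in $B_1$ for some $A_0\in\EE$, and take $A(r)\equiv A_0$. Then $\sum_jQ_j$ converges uniformly, so (\ref{Ek}) defines $E_\infty$, and there is a weak solution $Z\in L^p(B_1)$ with
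\begin{equation}
M_p\Big(\frac Z{E_\infty(r)}-1,\ r\Big)\leq c\sup_{r\leq\rho\leq1}(r/\rho)^\gamma\om_p(\rho)\qquad(0<r\leq1).
\label{Zinf}
\end{equation}
Every weak solution $u\in L^q(B_1)$ satisfies (\ref{RH}) and has the form
\begin{equation}
u=CZ+w,\qquad M_p(w,r)\leq c\,r^\gamma\|u\|_{L^q(B_1)}\quad(0<r\leq1/2).
\label{dec}
\end{equation}
If (\ref{Dk}) holds as well, then $Z$ satisfies (\ref{asym}) with $C_Z\neq0$.
\end{theorem}

\begin{remark}
The hypothesis $u\in L^q$ for some $q>1$ admits singularities of order $r^{-n+\e}$, compared with $r^{2-n+\e}$ in \cite{MM1}. If $|\ba(x)-\bI|\leq\Om(|x|)$, with $\Om$ nondecreasing and $\Om(r)r^{\e-1}$ nonincreasing, then for $k=1$ and $\gamma>1-\e$ we have $\Theta(r)\leq c\,(\Om(r)+\int_0^r\Om^2(\rho)\,d\rho/\rho)$. This is the remainder estimate of \cite{MM1}.
\end{remark}

The theorems give the following criteria at once.

\begin{corollary}
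Under the hypotheses of Theorem 2 and (\ref{Dk}), $M_{n/(n-1)}(u,r)$ is bounded as $r\to0$ if and only if $E_k(r)$ is bounded, and it tends to zero if and only if $E_k(r)$ does. Under the hypotheses of Theorem 3, $M_p(u,r)$ is bounded (tends to zero) as $r\to0$ for all weak solutions $u\in L^q(B_1)$ if and only if $E_\infty(r)$ is bounded (tends to zero).
\end{corollary}

We can also move the center. Let $\om_q(x,r)$ and $E_k(x,r)$ be the above quantities for $\ba(x+\cdot)$, formed with mean values.

\begin{corollary}
Let $\ba$ be real in $B_3$, and suppose that for some $k\geq1$
\[
\lim_{r\to0}\ \sup_{x\in B_1}\int_0^r\om_{k+1}(x,\rho)^{k+1}\frac{d\rho}\rho=0 .
\]
Then $E_*(x)=\lim_{r\to0}E_k(x,r)$ exists for a.e.\ $x\in B_1$. Every nontrivial nonnegative weak solution in $B_3$ equals $vE_*$ a.e.\ in $B_1$, where $v$ is continuous and positive, and $\sup v\leq c\inf v$ with $c$ independent of the solution. Hence, on a ball in $B_1$, such solutions are bounded, or continuous, if and only if $E_*$ is. They satisfy a Harnack inequality there if and only if $\log E_*$ is essentially bounded.
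\end{corollary}

Section 5 shows that the hypotheses are sharp in three respects. For every $k$ there is a family of equations for which Theorem 1 holds exactly when (\ref{Dk}) does, and for which the two sides of (\ref{two}) have the same order of growth. Theorem 3 is false for $q=1$. Finally, for complex coefficients Theorem 1 is false without (\ref{RH}), even if (\ref{L2}) holds and $u$ belongs to every $L^p$, $p<\infty$. For real, merely measurable coefficients, we make no claim about sign-changing solutions that fail (\ref{RH}).

Let us compare these results with earlier work. The reduction to an ordinary differential equation for a radial mean follows \cite{MM1}; see \cite{MM2} for the companion results in nondivergence form. Kozlov and Maz'ya \cite{KM} obtained related formulas at a boundary point for equations in divergence form. In these papers the oscillation of the coefficients is small in the supremum norm. For arbitrary real coefficients, Fabes and Stroock \cite{FS} proved the doubling and reverse H\"older inequalities on which Theorem 2 relies, and Escauriaza \cite{Es} used nonnegative solutions to estimate the fundamental solution.

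A second line of work, from which we take the freezing of coefficients at their means over balls, assumes Dini mean oscillation: $\int_0^1\sup_x\om_1(x,r)\,dr/r<\infty$. Under this assumption Dong and Kim \cite{DK} proved continuity of solutions, and Dong, Escauriaza and Kim \cite{DEK} proved the Harnack inequality. A direct proof of the latter is in \cite{DKL}; its comparison with a constant-coefficient solution resembles a step in our Section 3. Since $\om_2^2\leq c\,\om_1$, Dini mean oscillation implies the hypothesis of Corollary 2 with $k=1$, and we shall see that it makes $E_*$ continuous and positive. So for nonnegative solutions of (\ref{pde}), Corollary 2 contains both results. Bogachev, R\"ockner and Shaposhnikov \cite{BRS} asked for optimal conditions for the Harnack inequality. Corollary 2 gives a necessary and sufficient one within its class of coefficients, for equations without drift.

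Condition (\ref{L2}) has a counterpart for quasiconformal maps of the plane, in the extension by Gutlyanski\u{\i} and Martio \cite{GM} of the Teichm\"uller--Wittich--Belinski\u{\i} theorem; see also \cite{Sh}. Our method is different. Its main new ingredient is Lemma 2, which says that the set where a solution is large contributes no more than an arbitrarily high power of $|\ba-A|$. This takes the place of smallness in the supremum norm.

\section{Preliminary Estimates}

We write $A:F=A_{ij}F_{ij}$. The operator $T_A$ has Fourier multiplier $-\xi_i\xi_j/(A\xi\cdot\xi)$, so it is bounded on $L^q(\RR^n)$ for $1<q<\infty$ (see \cite{St}). Away from the origin, $D^2\Gamma_A$ is smooth, homogeneous of degree $-n$, and has mean zero on spheres. It depends holomorphically on $A$. All these bounds, and the interior estimates for $A_{ij}\del_i\del_j$, are uniform for $A\in\EE$.

If $u\in L^q(B)$ is a weak solution in a ball $B$, then
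\begin{equation}
u=h+T_A\big((\ba-A)u1_B\big),\qquad A:D^2h=0\ \hbox{ in }B,\qquad\|h\|_{L^q(B)}\leq c\,\|u\|_{L^q(B)} .
\label{split}
\end{equation}
For either choice of $A(r)$, and $1\leq q<\infty$, we have
\begin{equation}
\om_q(\rho)+|A(\rho)-A(r)|\leq c\,\om_q(r)\quad(r/2\leq\rho\leq r),\qquad c^{-1}\om_q^q\leq\om_1\leq\om_q .
\label{om}
\end{equation}
In particular, (\ref{Dk}) implies $\om_q(r)\to0$ for every $q$, and so $\Theta(r)\to0$.

Fix $r\in(0,1]$; constants will never depend on $r$. For $\sigma>0$ put
\[
\|f\|_{q,\sigma}=\sup_{r\leq\rho\leq1}(r/\rho)^\sigma M_q(f,\rho),\qquad
\mu_{q,\sigma}(r)=r^\sigma+\sup_{r\leq\rho\leq1}(r/\rho)^\sigma\om_q(\rho).
\]
These norms increase with $q$ and decrease with $\sigma$, and H\"older's inequality gives $\|fg\|_{q,\sigma_1+\sigma_2}\leq\|f\|_{q_1,\sigma_1}\|g\|_{q_2,\sigma_2}$ when $1/q=1/q_1+1/q_2$. Summing (\ref{om}) over the dyadic radii between $r$ and $\rho$ gives $|A(\rho)-A(r)|\leq c\,(\rho/r)^\sigma\mu_{q,\sigma}(r)$. Hence
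\begin{equation}
\|b_r\|_{q,\sigma}\leq c\,\mu_{q,\sigma}(r).
\label{b}
\end{equation}

\begin{lemma}
If $1<q<\infty$, $0<\sigma<1$ and $f\in L^q(B_1)$, then
\[
\|S_rf\|_{q,\sigma}\leq c\,\|b_rf\|_{q,\sigma},\qquad\Big|\int\psi_r\,S_rf\,dx\Big|\leq c\,\|b_rf\|_{1,\sigma}.
\]
\end{lemma}

\noindent{\bf Proof:}
Let $F=b_rf$, $T=T_{A(r)}$ and $r\leq\rho\leq1$. We have $M_q(T(F1_{B_{2\rho}}),\rho)\leq c\,M_q(F,2\rho)$. The oscillation on $B_\rho$ of the rest of $TF$ is at most
\[
c\rho\int_{|y|>2\rho}|F(y)|\,|y|^{-n-1}dy\leq c\sum_{i\geq1}2^{-i}M_1(F,2^i\rho).
\]
Since $\sigma<1$, it follows that $M_q(TF-\langle TF\rangle_\rho,\rho)\leq c\,(\rho/r)^\sigma\|F\|_{q,\sigma}$. The same bound then holds for $|\langle TF\rangle_{\rho'}-\langle TF\rangle_\rho|$ when $\rho/2\leq\rho'\leq\rho$. Since $\sigma>0$, summing over dyadic radii gives it for $|\langle TF\rangle_r-\langle TF\rangle_\rho|$. This proves the first estimate.

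As $\psi_r$ is even and has integral zero,
\[
\int\psi_rS_rf\,dx=-\int(D^2\Gamma_{A(r)}*\psi_r):F\,dy,\qquad|D^2\Gamma_{A(r)}*\psi_r|\leq c\,r^{-n}(1+|y|/r)^{-n-1}.
\]
This gives the second estimate. \hfill$\Box$

\medskip
Let $u\in L^q(B_1)$ be a weak solution and put $m(r)=\langle u\rangle_r$. Apply (\ref{split}) with $B=B_1$ and $A=A(r)$, and let $H=h-\langle h\rangle_r$. The interior gradient estimate gives $M_q(H,\rho)\leq c\rho\|u\|_{L^q(B_1)}$ for $r\leq\rho\leq1$. Thus
\begin{equation}
u=m(r)+S_ru+H,\qquad\|H\|_{q,\sigma}\leq c\,r^\sigma\|u\|_{L^q(B_1)}\quad(0<\sigma<1).
\label{id}
\end{equation}

The next lemma combines (\ref{split}) with a stopping argument of the kind used by Gehring \cite{Ge}.

\begin{lemma}
There is $\Lambda=\Lambda(n,\lambda,p)$ with the following property. Let $u\in L^p(B_1)$ be a weak solution satisfying (\ref{RH}). Let $0<\rho\leq1/2$, $L\geq M_p(u,2\rho)$, $A\in\EE$, $1<s\leq p$ and $1<t<\infty$. Then
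\[
\fint_{B_\rho}|u|^s\,1_{\{|u|>\Lambda L\}}\,dx\leq c\,L^s\fint_{B_{2\rho}}|\ba-A|^t\,dx .
\]
\end{lemma}

\noindent{\bf Proof:}
It suffices to treat $s=p$, and by scaling we may assume $2\rho=L=1$. Write $b=\ba-A$ and $\kappa=\int_{B_1}|b|^t\,dx$. For $j\geq1$ set
\[
\rho_j=1-2^{-j},\qquad\tau_j=2^{(j-1)n}\Lambda,\qquad G_j=B_{\rho_j}\cap\{|u|>\tau_j\},\qquad X_j=\tau_j^{-p}\int_{G_j}|u|^p\,dx .
\]
The sequence $X_j$ is bounded, and we must show that $X_1\leq c\kappa$.

By (\ref{split}) in $B_{\rho_{j+1}}$ we have $u=h+v_1+v_2$ there, with
\[
v_1=T_A(bu1_{B_{\rho_{j+1}}\setminus G_{j+1}}),\qquad v_2=T_A(bu1_{G_{j+1}}).
\]
Let $B'$ be the ball of radius $\rho_j+2^{-j-2}$ about $0$. Interior estimates give $|h|\leq c\,2^{jn}\leq\tau_j/2$ on $B'$, provided $\Lambda$ is large.

For each Lebesgue point $x$ of $|u|$ in $G_j$, take the largest ball centered at $x$ on which $|u|1_{B_1}$ has mean $\tau_j$. Its radius is at most $\tau_j^{-1/n}$, so its tenfold dilate lies in $B'$ if $\Lambda\geq80^n$. By Vitali's lemma there are disjoint balls $B^i$ from this family such that the $5B^i$ cover almost all of $G_j$. The mean of $|u|$ on $10B^i$ is less than $\tau_j$, so (\ref{RH}) gives
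\[
X_j\leq\tau_j^{-p}\sum_i\int_{5B^i}|u|^p\,dx\leq5^nK^p\sum_i|B^i| .
\]
On each $B^i$, one of $|v_1|$ and $|v_2|$ has mean at least $\tau_j/4$. Choose $\ell\in(1,p)$ so close to $p$ that $\ell p/(p-\ell)\geq t$. Jensen's inequality and the boundedness of $T_A$ give
\[
\sum_i|B^i|\leq\int\Big(\Big|\frac{4v_1}{\tau_j}\Big|^t+\Big|\frac{4v_2}{\tau_j}\Big|^\ell\Big)dx\leq c\,\kappa+c\,\tau_j^{-\ell}\int_{G_{j+1}}|b|^\ell|u|^\ell\,dx .
\]
Since $b$ is bounded and $\tau_{j+1}=2^n\tau_j$, H\"older's inequality bounds the last term by $c\,X_{j+1}^{\ell/p}\kappa^{1-\ell/p}$. By Young's inequality,
\[
X_j\leq c\,\kappa+\tfrac12X_{j+1},
\]
with $c$ independent of $j$. Iteration gives $X_1\leq2c\kappa$. \hfill$\Box$

\medskip
Now fix $k\geq1$ and $\beta,\gamma>0$ with $\beta+\gamma<1$. We use the abbreviations
\[
t=k+1,\qquad\mu=\mu_{t,\gamma/t},\qquad\nu=\mu_{p,\gamma},\qquad Q=Q_1+\dots+Q_k,
\]
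and
\[
N(r)=\|u\|_{p,\beta}=\sup_{r\leq\rho\leq1}(r/\rho)^\beta M_p(u,\rho).
\]
The following estimates do not require (\ref{Dk}).

\begin{proposition}
Let $u\in L^p(B_1)$ be a weak solution satisfying (\ref{RH}). For $0<r\leq1$ we have $|Q(r)|\leq c\,\mu(r)$ and
\begin{align}
M_p(u-m(r),r)&\leq c\,\nu(r)N(r),\label{osc}\\
|r\,m'(r)+Q(r)m(r)|&\leq c\,\mu(r)^tN(r).\label{ode}
\end{align}
\end{proposition}

\noindent{\bf Proof:}
Write $S=S_r$, $b=b_r$ and $N=N(r)$. Let $u_1=u$ at the points where $|u(x)|\leq\Lambda N(4\max(1,|x|/r))^\beta$, let $u_1=0$ elsewhere, and put $u_2=u-u_1$. Then $\|u_1\|_{\infty,\beta}\leq cN$. We claim that for $1<s\leq p$, $1<q<\infty$ and $\sigma>0$,
\begin{equation}
\|u_2\|_{s,\,\beta+\sigma q/s}\leq c\,N\,\mu_{q,\sigma}(r)^{q/s}.
\label{u2}
\end{equation}

For $r\leq\rho\leq1$, let $D_\rho=B_\rho$ if $\rho\leq2r$, and $D_\rho=B_\rho\setminus B_{\rho/2}$ otherwise. Suppose $\rho\leq1/2$, and put $L=(2\rho/r)^\beta N\geq M_p(u,2\rho)$. At the points of $D_\rho$ where $u_2\neq0$ we have $|u|>\Lambda L$. So Lemma 2, with $A=A(2\rho)$ and $q$ in place of $t$, gives
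\[
\rho^{-n}\int_{D_\rho}|u_2|^s\,dx\leq c\,N^s(\rho/r)^{\beta s+\sigma q}\mu_{q,\sigma}(r)^q .
\]
For $\rho>1/2$ this inequality follows from the definition of $N$, since $\mu_{q,\sigma}(r)\geq r^\sigma$. Summing over $\rho,\rho/2,\dots$ until the radius falls in $[r,2r]$ proves (\ref{u2}).

Since $\|u\|_{L^p(B_1)}\leq c\,r^{-\beta}N$, the function $H$ in (\ref{id}) satisfies
\begin{equation}
\|H\|_{p,\beta+\gamma}\leq c\,r^\gamma N .
\label{H}
\end{equation}
By Lemma 1, (\ref{b}), and (\ref{u2}) with $s=q=p$ and $\sigma=\gamma$,
\[
\|Su\|_{p,\beta+\gamma}\leq c\,\|b\|_{p,\gamma}\|u_1\|_{\infty,\beta}+c\,\|u_2\|_{p,\beta+\gamma}\leq c\,\nu N .
\]
Together with (\ref{id}) and (\ref{H}), this proves (\ref{osc}).

Next, Lemma 1, (\ref{b}) and H\"older's inequality give, by induction on $j$,
\begin{equation}
\|S^jf\|_{t/j,\ \beta+j\gamma/t}\leq c\,\mu^j\|f\|_{\infty,\beta}\qquad(1\leq j\leq k).
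\label{Sj}
\end{equation}
Taking $f=1$ shows that $|Q_j|\leq c\mu^j$, and so $|Q|\leq c\mu$ because $\mu$ is bounded.

Iterating (\ref{id}), we obtain
\[
u=m(r)\sum_{j=0}^kS^j1+\sum_{j=0}^kS^jH+S^{k+1}u .
\]
Multiply by $\psi_r$ and integrate. The left side gives $-rm'(r)$, and the first sum gives $Q(r)m(r)$. By Lemma 1 and (\ref{H}), the second sum contributes at most $c\,r^\gamma N\leq c\,\mu^tN$. By the second estimate in Lemma 1, it remains to show that
\[
\|b\,S^ku\|_{1,\beta+\gamma}\leq c\,\mu^tN .
\]
For $u_1$ this follows from (\ref{Sj}) with $j=k$, together with (\ref{b}). For $u_2$, let $s=\min(p,t/k)$, whose conjugate exponent satisfies $s'\geq t$. Since $b$ is bounded, Lemma 1, (\ref{u2}) and (\ref{b}) give
\[
\|S^ku_2\|_{s,\beta+\gamma/s}\leq c\,N\mu^{t/s},\qquad\|b\|_{s',\gamma/s'}\leq c\,\|b\|_{t,\gamma/t}^{t/s'}\leq c\,\mu^{t/s'} .
\]
The product of these bounds is $c\,\mu^tN$, as required. \hfill$\Box$

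\medskip
Finally, (\ref{om}) gives
\[
\nu(r)\leq c\,r^\gamma\Big(1+\int_r^1\om_p(\rho)\frac{d\rho}{\rho^{1+\gamma}}\Big),\qquad
\mu(r)^t\leq c\,r^\gamma\Big(1+\int_r^1\om_t(\rho)^t\frac{d\rho}{\rho^{1+\gamma}}\Big).
\]
Using Fubini's theorem and $\om_t^t\leq c\,\om_p$, we conclude that
\begin{equation}
\nu(r)+\mu(r)^t+\int_0^r\mu^t\,\frac{d\rho}\rho\leq c\,\Theta(r),\qquad
\int_r^1\mu^t\,\frac{d\rho}\rho\leq c\Big(1+\int_r^1\om_t^t\,\frac{d\rho}\rho\Big).
\label{fub}
\end{equation}

\section{Proof of Theorem 1}

Normalize $\|u\|_{L^p(B_1)}=1$, and choose $\beta\in(0,1-\gamma)$ and $\eta\in(0,\beta/2)$. Let
\[
y(r)=m(r)/E_k(r),\qquad W(r)=N(r)/|E_k(r)| .
\]
Since $rE_k'=-QE_k$, the inequality (\ref{ode}) becomes
\begin{equation}
|y'(r)|\leq c_1\,\mu(r)^t\,W(r)/r .
\label{y}
\end{equation}
By (\ref{Dk}) and (\ref{fub}), we can fix $r_0$ so small that $c_1\int_0^{r_0}\mu^t\,d\rho/\rho\leq1/4$, and so that on $(0,r_0]$ we have $|Q|\leq\eta$ and the factor $c\nu$ in (\ref{osc}) is at most $1/2$. On $[r_0,1]$ the functions $|E_k|^{\pm1}$ and $W$ are bounded by a constant, so only $r\leq r_0$ needs attention.

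For $r\leq\rho\leq r_0$ we have $M_p(u,\rho)\leq|m(\rho)|+N(\rho)/2$ and $(r/\rho)^\beta N(\rho)\leq N(r)$. Hence
\[
N(r)\leq2\sup_{r\leq\rho\leq r_0}(r/\rho)^\beta|m(\rho)|+(r/r_0)^\beta N(r_0).
\]
Also $|E_k(\rho)/E_k(r)|\leq(\rho/r)^\eta$. With $\kappa=\beta-\eta$, this gives
\begin{equation}
W(r)\leq2\sup_{r\leq\rho\leq r_0}(r/\rho)^\kappa|y(\rho)|+(r/r_0)^\kappa W(r_0).
\label{W}
\end{equation}
On the other hand, (\ref{y}) gives $\sup_{[r,r_0]}|y|\leq|y(r_0)|+\frac14\sup_{[r,r_0]}W$. Combining this with (\ref{W}), we find $W\leq c$ on $(0,r_0]$. Therefore $y$ has a limit $C_u$ at $0$, and
\[
|y(r)-C_u|\leq c\int_0^r\mu^t\,\frac{d\rho}\rho .
\]
By (\ref{osc}), $M_p(u/E_k(r)-y(r),r)\leq c\,\nu(r)$. Now (\ref{asym}) follows from (\ref{fub}).

Suppose $C_u=0$. Put
\[
W^*(\rho)=\sup_{(0,\rho]}W,\qquad V(r)=\sup_{r\leq\rho\leq r_0}(r/\rho)^\kappa W^*(\rho).
\]
Both functions are finite and nondecreasing, and (\ref{y}) gives $|y|\leq W^*/4$. By (\ref{W}),
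\[
W(\rho)\leq\tfrac12V(\rho)+(\rho/r_0)^\kappa W(r_0).
\]
The right side is nondecreasing, so it also bounds $W^*(\rho)$. Multiply by $(r/\rho)^\kappa$, use $(r/\rho)^\kappa V(\rho)\leq V(r)$, and take the supremum over $\rho\in[r,r_0]$. This gives $V(r)\leq2(r/r_0)^\kappa W(r_0)$, and hence
\[
M_p(u,r)\leq|E_k(r)|\,V(r)\leq c\,r^{\beta-2\eta}.
\]
The number $C_u=\lim m/E_k$ does not depend on $\beta$, $\gamma$ or $\eta$. So we may run this argument with $\beta$ close to $1$ and the other two parameters small, and obtain any exponent less than $1$.

It remains to compare $E_1$ with $E$. The next lemma, with (\ref{fub}), shows that under (\ref{Dk}) with $k=1$ the ratio $E_1(r)/E(r)$ equals a nonzero constant times $\exp O(\Theta(r))$. This completes the proof of Theorem 1.

\begin{lemma}
Let $k=1$, so that $\mu=\mu_{2,\gamma/2}$. Then
\[
\log\frac{E_1(r)}{E(r)}=c_*+g_1(r)+\int_r^1g_2(\rho)\,d\rho,
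\]
where $|c_*|\leq c$, $|g_1|\leq c\,\mu_{1,\gamma}$, and $\int_{\rho/2}^\rho|g_2|\,d\tau\leq c\int_{\rho/2}^\rho\mu^2\,d\tau/\tau$ for $0<\rho\leq1$.
\end{lemma}

\noindent{\bf Proof:}
For $A\in\EE$ define
\[
\Phi(A)=\fint_{\del B_1}\log(A\xi\cdot\xi)\,ds,\qquad P(A)=\fint_{\del B_1}\frac{\xi\otimes\xi}{A\xi\cdot\xi}\,ds,
\]
\[
G(A,r,y)=(D^2\Gamma_A*\phi_r)(y)-1_{\{|y|>r\}}D^2\Gamma_A(y),\qquad g(A,r)=\int_{B_1}G(A,r,y):\ba(y)\,dy .
\]
By homogeneity and the mean value theorem,
\begin{equation}
|G|+|\del_AG|\leq c\,r^{-n}(1+|y|/r)^{-n-1}.
\label{G}
\end{equation}
The functions $\phi_r$ and $1_{B_1}$ are radial, and $D^2\Gamma_A$ has mean zero on spheres. So Plancherel's theorem gives $\int_{B_1}G\,dy=P(A)$. Note that $P(A):A=1$, and that $P$ is the gradient of $\Phi$.

Since $A:(D^2\Gamma_A*\psi_r)=\psi_r$ has integral zero over $B_1$, we have $Q_1(r)=-\int_{B_1}(D^2\Gamma_{A(r)}*\psi_r):\ba\,dy$. Differentiating the definition of $g$ in $r$, with $A$ fixed, we find for a.e.\ $r$
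\begin{equation}
\frac{Q_1(r)}r=(\del_rg)(A(r),r)-\int_{|y|=r}D^2\Gamma_{A(r)}:\ba\,ds .
\label{Q1}
\end{equation}

Insert $\ba=A(r)+b_r$ in $g$, and use (\ref{G}) and (\ref{b}). This gives
\[
g(A(r),r)=1+O(\mu_{1,\gamma}(r)).
\]
In the same way, the derivative of $g$ with respect to $A$ in the direction $A'=A'(r)$ is
\[
(\del_AP[A']):A(r)+O(|A'|\mu)=-P(A(r)):A'+O(|A'|\mu)=-\frac d{dr}\Phi(A(r))+O(|A'|\mu).
\]
Here we differentiated the identity $P(A):A=1$. The function $A(r)$ is locally Lipschitz on $(0,1]$, so by the chain rule
\[
(\del_rg)(A(r),r)=\frac d{dr}\big[g(A(r),r)+\Phi(A(r))\big]+g_2(r),\qquad|g_2|\leq c\,|A'|\,\mu .
\]
Substituting this into (\ref{Q1}) and integrating from $r$ to $1$ gives the stated formula, with $g_1(r)=1-g(A(r),r)$.

If $A(r)$ is constant, then $g_2=0$. Otherwise $\tau A'(\tau)=n\fint_{\del B_\tau}(\ba-A(\tau))\,ds$, so (\ref{om}) gives $\int_{\rho/2}^\rho|A'|\,d\tau\leq c\,\om_1(\rho)\leq c\,\mu(\rho)$. By (\ref{om}) again, $\mu(\tau)$ is comparable to $\mu(\rho)$ for $\rho/2\leq\tau\leq\rho$. The bound on $g_2$ follows. \hfill$\Box$

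\section{Proof of Theorem 2}

Let $p=n/(n-1)$. We use the doubling and reverse H\"older inequalities of Fabes and Stroock \cite[Lemma 2.0 and Theorem 2.1]{FS} in the following combined form. If the coefficients are real and smooth with values in $\EE$, and $u\geq0$ is a solution in a domain containing $2B$, then
\begin{equation}
\Big(\fint_Bu^p\,dx\Big)^{1/p}\leq c(n,\lambda)\fint_{\frac12B}u\,dx .
\label{FS}
\end{equation}
This extends to measurable coefficients. Indeed, $u_\e=u*\phi_\e+\e$ solves the equation with the smooth coefficients $((\ba u)*\phi_\e+\e\bI)/u_\e$. These lie in $\EE$ by convexity, and we may let $\e\to0$.

Thus $u\in L^p(B_1)$ and (\ref{RH}) holds. Moreover, for $0<r\leq1$, the positive quantities $m(r)$, $M_1(u,r)$, $M_p(u,r)$ and $m(r/2)$ are all comparable. Take $\beta=\gamma=1/4$ in Proposition 1. We then have two bounds:
\begin{equation}
\Big|r\frac d{dr}\log\frac{m}{E_k}\Big|\leq c\,\mu(r)^t\,\frac{N(r)}{m(r)}\qquad\hbox{and}\qquad\Big|r\frac d{dr}\log\frac{m}{E_k}\Big|\leq c .
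\label{both}
\end{equation}
The second holds because $|rm'|\leq c\,M_1(u,r)$ and $|Q|\leq c$. We shall show that $N\leq c\,m$ except on a controlled number of scales.

We claim that there is $c_0>0$ such that, for every $\theta\in(0,1/2)$ and a suitable $\de=\de(\theta)>0$,
\begin{equation}
\om_1(r)\leq\de\quad\Longrightarrow\quad m(\theta r)\geq c_0\,m(r).
\label{low}
\end{equation}
By scaling, assume $r=1$ and $m(1)=1$. Write $u=h+v$ as in (\ref{split}), with $B=B_1$ and $A=A(1)$. For a fixed $s\in(1,p)$, H\"older's inequality gives
\[
\|v\|_{L^1(B_1)}\leq c\,\|(\ba-A)u\|_{L^s(B_1)}\leq c\,\de^{1/s-1/p}.
\]
The ellipsoid $U=\{A^{-1}x\cdot x<\lambda\}$ satisfies $B_\lambda\subset U\subset B_1$, and $h$ has the same mean over $U$ as over $\theta U$. Therefore
\[
\fint_{\theta U}u\,dx\geq\fint_Uu\,dx-c\,\theta^{-n}\de^{1/s-1/p}.
\]
By (\ref{FS}), the mean over $U$ is bounded below by a positive constant, and the mean over $\theta U$ is at most $c\,m(\theta)$. Both constants are independent of $\theta$. Taking $\de$ small proves (\ref{low}).

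Fix $\theta$ with $\theta^\beta\leq c_0/e$, and let $r_j=\theta^j$. Call $j$ exceptional if $\om_1(r_j)>\de$. Suppose $r_{J+1}\leq r\leq r_J$, and put
\[
I(r)=1+\int_r^1\om_t(\rho)^t\,\frac{d\rho}\rho .
\]
By (\ref{om}), there are at most $c\,I(r)$ exceptional indices $j\leq J$. Define
\[
x_j=\max_{0\leq i\leq j}\ \log\frac{\theta^{\beta(j-i)}m(r_i)}{m(r_j)} .
\]
Then $x_0=0$ and
\[
x_{j+1}=\max\Big(0,\ x_j+\log\frac{\theta^\beta m(r_j)}{m(r_{j+1})}\Big).
\]
If $j$ is not exceptional, (\ref{low}) gives $x_{j+1}\leq\max(0,x_j-1)$. In all cases, (\ref{FS}) gives $x_{j+1}\leq x_j+c$. So the total increase of the nonnegative sequence $x_0,\dots,x_J$ is at most $c\,I(r)$, and the same is true of its total decrease. Whenever $x_{j+1}>0$, either $j$ is exceptional or $x_{j+1}\leq x_j-1$. Consequently $x_j>0$ for at most $c\,I(r)$ indices $j\leq J$.

If $x_j=0$, then $N\leq c\,m$ on $[r_{j+1},r_j]$, and there we use the first bound in (\ref{both}). On the other intervals we use the second. Integrating from $r$ to $1$ and applying (\ref{fub}), we obtain $|\log(m(r)/E_k(r))|\leq c\,I(r)$, which is (\ref{two}). Lemma 3 and (\ref{fub}) allow us to replace $E_1$ by $E$. Under (\ref{Dk}), Theorem 1 applies, and (\ref{two}) shows that $|\log C_u|\leq c\,I(0)$. This completes the proof of Theorem 2.

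\medskip\noindent{\bf Proof of Corollary 2:}
Nontrivial nonnegative solutions in $B_3$ exist (cf.\ \cite{Es}). To obtain one, extend $\ba$ by $\bI$, mollify it, and take the Green's functions in a large ball with a distant pole, normalized to have mean $1$ on $B_1$. By (\ref{FS}) they are bounded in $L^p(B_3)$, and any weak limit is such a solution.

Let $u$ be any such solution. By (\ref{FS}) and a chain of balls, its means over the unit balls $B_1(x)$, $x\in B_1$, are positive and comparable. Apply Theorems 1 and 2 with center $x$. They show that
\[
E_k(x,r)^{-1}\fint_{B_r(x)}u\,dy
\]
converges as $r\to0$, uniformly in $x\in B_1$, to a function $v(x)$ comparable to $M_1(u,1)$. For fixed $r$ this expression is continuous in $x$, because translations are continuous in $L^q$ for $q<\infty$. So $v$ is continuous. At every Lebesgue point of $u$ we get $E_k(x,r)\to u(x)/v(x)$, which proves the corollary. \hfill$\Box$

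\medskip
Lemma 1 and (\ref{b}) give $|Q_1|\leq c\,\mu_{1,1/2}$. Under Dini mean oscillation, therefore, $\log E_1(x,r)$ converges uniformly as $r\to0$. In that case $E_*$ is continuous and positive, as stated in the Introduction.

\section{Proof of Theorem 3}

Decreasing $q$ if necessary, assume $q<n/(n-1)$. Write $T=T_{A_0}$ and $b=\ba-A_0$. Choose $\de$ so small that $f\mapsto T(bf)$ has norm at most $1/2$ on $L^s(B_1)$ for $q\leq s\leq p$. By Lemma 1, the norm of $S_r$ with respect to $\|\cdot\|_{p,\gamma}$ or $\|\cdot\|_{q,\gamma}$ is at most $c\de$, uniformly in $r$. Hence $|Q_j|\leq c\,(c\de)^j$. We take $\de$ so small that $c\de\leq1/2$ and $\sum_j|Q_j|\leq\gamma/2$.

We first prove (\ref{RH}) for a weak solution $u\in L^q(B_1)$. Let $2B\subset B_1$, and rescale so that $2B$ is the unit ball. For $\chi\in C_0^\infty(B_1)$ we have
\[
\del_i\del_j(a_{ij}\chi u)=2\del_i(a_{ij}u\,\del_j\chi)-a_{ij}u\,\del_i\del_j\chi .
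\]
Convolving with $\Gamma_{A_0}$ gives $\chi u=T(b\chi u)+f$ in $B_1$, where
\[
|f(x)|\leq c_\chi\int_{{\rm supp}\,\chi}|x-y|^{1-n}|u(y)|\,dy .
\]
Suppose $q\leq s_2\leq p$ and $0\leq1/s_1-1/s_2<1/n$. The Neumann series for $\chi u$ converges in $L^q$, and it converges in $L^{s_2}$ whenever $f\in L^{s_2}$. So Young's inequality gives
\[
\|\chi u\|_{L^{s_2}}\leq c_\chi\|u\|_{L^{s_1}({\rm supp}\,\chi)}.
\]
Starting with $s_1=1$ and $s_2=q$, we reach (\ref{RH}) after finitely many steps.

Let $Z\in L^p(B_1)$ solve $Z=1+T(bZ)$. It is a nonzero weak solution of (\ref{pde}), for which $H=0$ in (\ref{id}). Hence, for every $r$,
\begin{equation}
Z=\langle Z\rangle_r\sum_{j\geq0}S_r^j1 .
\label{ser}
\end{equation}
In particular $\langle Z\rangle_r\neq0$, and we normalize $Z$ so that $\langle Z\rangle_1=1$. Integrating (\ref{ser}) against $\psi_r$ gives $-r\frac d{dr}\langle Z\rangle_r=\langle Z\rangle_r\sum_jQ_j(r)$. Thus $\langle Z\rangle_r=E_\infty(r)$. Now (\ref{ser}) gives
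\[
\|Z/E_\infty(r)-1\|_{p,\gamma}\leq2\|S_r1\|_{p,\gamma}\leq c\,\|b\|_{p,\gamma},
\]
which implies (\ref{Zinf}). We also have
\begin{equation}
|E_\infty(\rho)|\geq(\rho/r)^{\gamma/2}|E_\infty(r)|\qquad(0<\rho\leq r\leq1).
\label{slow}
\end{equation}
So $M_p(Z,r)$ is not $O(r^\gamma)$. If (\ref{Dk}) holds, Theorem 1 therefore gives $C_Z\neq0$.

Finally, let $u$ be a weak solution with $\|u\|_{L^q(B_1)}=1$, and put $y(r)=m(r)/E_\infty(r)$. By (\ref{id}) and (\ref{ser}), $u-y(r)Z=\sum_{j\geq0}S_r^jH$, so
\[
M_q(u-y(r)Z,r)\leq c\,r^\gamma .
\]
Applying $\langle\cdot\rangle_\rho$ with $r/2\leq\rho\leq r$ gives $|y(\rho)-y(r)|\,|E_\infty(\rho)|\leq c\,r^\gamma$. Sum this over dyadic radii, using (\ref{slow}). We find that $y$ has a limit $C$ at $0$, and that $|y(r)-C|\leq c\,r^\gamma/|E_\infty(r)|$. Since $M_q(Z,r)\leq c\,|E_\infty(r)|$, the solution $w=u-CZ$ satisfies $M_q(w,r)\leq c\,r^\gamma$. Applying (\ref{RH}) to $w$ gives (\ref{dec}) and completes the proof.

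\section{Sharpness of the Hypotheses}

Write $r=|x|$ and $\theta=x/r$. We use coefficients of the type introduced by Gilbarg and Serrin \cite{GS},
\[
\ba=\alpha_1(r)\,\theta\otimes\theta+\alpha_2(r)\,(\bI-\theta\otimes\theta),
\]
for which $\ba:D^2\eta=\alpha_1\eta_{rr}+\alpha_2((n-1)r^{-1}\eta_r+r^{-2}\Delta_\theta\eta)$. Suppose that $\ba=\bI$ for $r>1$, and let
\begin{equation}
u=\frac1{\alpha_1(r)}\exp\Big[(n-1)\int_r^1\Big(1-\frac{\alpha_2}{\alpha_1}\Big)\frac{d\rho}\rho\Big].
\label{rad}
\end{equation}
Then $(r^{n-1}\alpha_1u)'=(n-1)r^{n-2}\alpha_2u$. If $\bar\eta$ is the spherical mean of a test function $\eta$, it follows that
\[
\int u\,\ba:D^2\eta\,dx=|\del B_1|\int_0^\infty(r^{n-1}\alpha_1u\,\bar\eta')'\,dr .
\]
Since $\bar\eta'=O(r)$, the function $u$ is a weak solution in $\RR^n$ provided $u=O(r^{-n+\e})$ at the origin.

\medskip\noindent{\bf The Dini condition.}
Let $g$ be real and measurable, with $|g|\leq1/4$ and $g=0$ for $r>1$. For complex $z$ with $|z|\leq1$, take $\alpha_1=1+zg$ and $\alpha_2=1-zg/(n-1)$. The mean of $\ba$ over every $B_r$ is $\bI$, and (\ref{rad}) becomes
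\[
u_z=\frac1{1+zg(r)}\exp\Big[n\int_r^1\frac{zg}{1+zg}\frac{d\rho}\rho\Big].
\]
Direct averaging gives
\[
\langle u_z\rangle_r=J(z,r)\exp\Big[n\int_r^1\frac{zg}{1+zg}\frac{d\rho}\rho\Big],
\]
where $J$ is holomorphic in $z$ and $|J-1|\leq1/2$ for $|z|\leq z_0$, with $z_0>0$ independent of $r$. Also $J(1,r)$ lies between two positive constants.

For small $z$ we have $u_z-1\in L^2(\RR^n)$, so the Fourier transform gives $u_z=1+T_\bI((\ba-\bI)u_z)$. Thus $u_z$ is a multiple of the solution $Z$ of Section 4, and
\[
\langle u_z\rangle_r=\langle u_z\rangle_1\exp\sum_{j\geq1}z^j\int_r^1Q_j\,\frac{d\rho}\rho,
\]
where the $Q_j$ are those for $z=1$. Compare Taylor coefficients in the two formulas, using Cauchy's estimates for $\log J$. We obtain
\[
\int_r^1Q_j\,\frac{d\rho}\rho=(-1)^{j-1}n\int_r^1g^j\,\frac{d\rho}\rho+O(1).
\]
Hence the positive solution $u$ for $z=1$ satisfies
\[
\log\frac{\langle u\rangle_r}{E_k(r)}=(-1)^kn\int_r^1\frac{g^{k+1}}{1+g}\,\frac{d\rho}\rho+O(1).
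\]
On the other hand, Fubini's theorem gives
\[
\int_r^1\om_{k+1}^{k+1}\,\frac{d\rho}\rho=\int_r^1|g|^{k+1}\frac{d\rho}\rho+O(1).
\]
So for $g\geq0$ the estimate (\ref{two}) has the correct order. If (\ref{Dk}) fails, then $\langle u\rangle_r/E_k(r)$ tends to $0$ or $\infty$, while $u\geq4/5$. Thus for $g\geq 0$ the conclusions of Theorem 1 hold if and only if (\ref{Dk}) does.

In particular, let $\Om\leq1/4$ be any nondecreasing modulus with $\int_0^1\Om^2\,dr/r=\infty$, and take $g=\Om(r)\sin\log r$. Then $E(r)=\exp(n\int_r^1g\,d\rho/\rho)$ stays between positive constants, but $M_1(u,r)\to0$. So formula (\ref{MM}) fails for every such modulus.

\medskip\noindent{\bf The exponent $q>1$.}
This example is in the spirit of the pathological solutions in \cite{JMV}. Let $D=r\,d/dr$ and $f=(\log(R/r))^{-2}$ with $R$ large. Define
\[
h=(D-1)(D-2)f,\qquad\alpha_1=h^{-1}((n-1)D+2)f,\qquad\alpha_2=1,\qquad u=r^{-n}h(r)\,\theta_1\theta_2 .
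\]
Then $h\sim2f$ and $u\in L^1(B_1)$. The coefficients are continuous, with $|\ba-\bI|\leq c/\log(R/r)$, which is a small square-Dini modulus.

For $\eta\in C_0^\infty(B_1)$ let $\tilde\eta(r)=\int_{\del B_1}\eta(r\theta)\theta_1\theta_2\,ds$. Then $\tilde\eta=O(r^2)$ and $\tilde\eta'=O(r)$. So integration by parts produces no boundary terms, and
\begin{align*}
\int u\,\ba:D^2\eta\,dx&=\int_0^1\Big(\frac{\alpha_1h}r\tilde\eta''+\frac{(n-1)h}{r^2}\tilde\eta'-\frac{2nh}{r^3}\tilde\eta\Big)dr\\
&=\int_0^1\big[(D-1)(D-2)(\alpha_1h)-((n-1)D+2)h\big]\frac{\tilde\eta}{r^3}\,dr=0 .
\end{align*}
Thus $u$ is a weak solution in $B_1$. But $M_1(u,r)$ is comparable to $r^{-n}/\log(R/r)$, so (\ref{dec}) fails.

\medskip\noindent{\bf The reverse H\"older inequality.}
Let $\tau$ be the principal square root of $-2+i$, so that $\tau$ and $1/\tau$ have positive real parts. For $\kappa>1$, take $\alpha_1=1/\tau$ and $\alpha_2=\tau$ on $1/\kappa<r<1$, and $\ba=\bI$ elsewhere. These coefficients lie in $\EE$ for a fixed $\lambda$. The solution (\ref{rad}) equals $1$ outside $B_1$, is bounded by $c\,\kappa^{3(n-1)}$, and has modulus $\kappa^{3(n-1)}$ on $B_{1/\kappa}$. Its $L^1(B_1)$ norm is therefore at least $c\,\kappa^{2n-3}\geq c\,\kappa$.

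For $j\geq2$, place a translated and dilated copy of this pair, with $\kappa=j^{n+1}$, in the ball with center $4^{-j}e_1$ and radius $4^{-j}/j$. These balls are disjoint. Outside them put $\ba=\bI$ and $u=1$. Then $u\in L^p(B_1)$ for every $p<\infty$. It is a weak solution, because $\ba u-\bI$ is an $L^1$-convergent sum of matrix fields with vanishing double divergence. Moreover
\[
\int_{B_1}|\ba-\bI|\,|x|^{-n}dx\leq c\sum_jj^{-n}<\infty .
\]
So (\ref{L2}) holds and, with $A(r)\equiv\bI$, the function $E(r)$ has a finite nonzero limit. Nevertheless $M_1(u,2\cdot4^{-j})\geq c\,j$. Hence (\ref{RH}) cannot be omitted from Theorem 1, and for complex coefficients (\ref{L2}) cannot replace the smallness assumption in Theorem 3.

\end{document}
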